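# Non-orientable Curtis–Tits groups: exact identification and the triangle obstruction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-orientable Curtis–Tits amalgam maps into the fixed group $L^\theta$ of an involution of a group $L$ of Kac–Moody type. For every simply-laced diagram and every field with at least three elements, we prove that $L^\theta$ is the universal completion if and only if the diagram has no orientable triangle. If there is such a triangle and the field is finite, then $L^\theta$ is not finitely presented. We prove the corresponding theorem for diagrams with multiple bonds. We also decide collapse and embedding for all simply-laced diagrams over all fields.

## 1. Introduction

### 1.1 Setting

Let $k$ be a field. Let $\Gamma$ be a finite connected simple graph on an ordered set $I$ with $|I|\ge2$. Label each edge $e$ by $\omega_e\in\mathrm{Aut}(k)\times\langle\tau\rangle$, where $\tau$ is transpose-inverse. The *Curtis–Tits amalgam* $\mathcal G$ consists of:

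- $G_i=\mathrm{SL}_2(k)$ for $i\in I$;
- $G_{ij}=G_i\times G_j$ for each non-edge;
- $G_{ij}=\mathrm{SL}_3(k)$ for each edge $e=\{i<j\}$, with $G_i$ and $G_j$ embedded by $A\mapsto\mathrm{diag}(A,1)$ and $A\mapsto\mathrm{diag}(1,A^{\omega_e})$.

Let $\tilde G$ be its universal completion, that is, its colimit. The diagonal subgroups of the $G_i$ give a homomorphism $d:(k^*)^I\to\tilde G$. Conjugation $x\mapsto d(a)^{-1}x\,d(a)$ acts on $G_i$ as the diagonal automorphism that multiplies the upper right entry by
$$\mathcal K_i(a)=a_i^{-2}\prod_{j\sim i}\rho_{ji}(a_j).$$
Here $\rho_{ji}$ is $\omega_{ij}$ if $i<j$ and $\omega_{ij}^{-1}$ otherwise, and $\tau$ inverts $k^*$. Put $\mathcal K=(\mathcal K_i)_{i\in I}$.

An edge is *negative* if its label involves $\tau$. A cycle is *orientable* if it has an even number of negative edges. The amalgam is *non-orientable* if some cycle is not orientable.

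In that case let $\Lambda$ be the connected double cover of $\Gamma$ on $S=I\times\{\pm\}$ in which exactly the negative edges change sheet. Pull back the vertex and edge groups to $\Lambda$, and use direct products for non-edges. Let $L$ be the colimit of this amalgam $\mathcal L$. The deck transformation $\sigma$ induces an involution $\theta$ of $L$. Sending $x\in G_i$ to the product of its two copies defines
$$\pi:\tilde G\longrightarrow L^\theta .$$

### 1.2 Previous results

Blok and Hoffman [BH1] assume that $\Gamma$ has no triangles.

- For $|k|\ge4$ they determine which central quotients of $\mathcal G$ collapse. Their criterion for such a quotient to embed in its completion depends on $\ker d$, which they do not determine.
- For $|k|\ge7$ their main theorem says that the image of $\tilde G$ in $\bar L=L/Z(L)$ is the derived group of $\bar L^\theta$. If this image is all of $\bar L^\theta$, they show that the kernel is $d(\ker\mathcal K)$.

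The last hypothesis already fails for even cycles (Remark 11). Cycles were treated earlier, under restrictions on the field, in [BH3].

Amalgams with 3-spherical diagram over finite fields were classified in [BHS]. For these, [BH2] shows that $\pi$ is non-trivial but does not identify $\tilde G$. To my knowledge these are the best previous results on $\tilde G$.

There are three related lines of work. Connectivity and finite generation for many involutions are proved in [GHM]. Berman [Be] treats the Lie algebra analogue. For the unipotent group $U_+$, Devillers and Mühlherr [DM] give an amalgam presentation in 3-spherical type, and 3-sphericity was recently shown to be necessary there (see the introduction of [Co]).

### 1.3 New results

**Theorem A.** *Let $\mathcal G$ be non-orientable, with arbitrary $\Gamma$ and $k$. Then $L$ has an RGD system of type $\Lambda$ with torus $(k^*)^S$, and $\pi$ is surjective.*

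1. *If $|k|\ge3$ and $\Gamma$ has no orientable triangle, then $\pi:\tilde G\to L^\theta$ is an isomorphism. The full centre of $\tilde G$ is $d(\ker\mathcal K)\cong\ker\mathcal K$, and it is the kernel of $\tilde G\to L/Z(L)$.*
2. *If $\Gamma$ has an orientable triangle, then $\pi$ is not injective. If also $k$ is finite, then $L^\theta$ is finitely generated but not finitely presented.*

Compared with [BH1], the extra hypothesis disappears, the bound $7$ becomes $3$, and the identification is exact. The condition on the diagram is weaker, and it is necessary. The only case left undecided is $k=\mathbb F_2$ with no orientable triangle.

Theorem A follows from a general result. Let $L$ now be any group with an RGD system $((U_\alpha)_{\alpha\in\Phi},T)$ of irreducible 2-spherical type $(W,S)$, with $S$ finite. Put $L_K=\langle U_{\pm\alpha_s}:s\in K\rangle$. Call $L$ *simply connected* if $T$ is the direct product of the groups $T_s=T\cap L_{\{s\}}$.

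Let $\sigma$ be an involutory automorphism of $(W,S)$ such that, for all $s,t\in S$,
$$\sigma s\ne s,\qquad m(s,\sigma s)=2,\qquad \{s,t,\sigma s,\sigma t\}\text{ is spherical.}\tag{$*$}$$
Let $\theta$ be an involution of $L$ with $\theta(U_\alpha)=U_{-\sigma\alpha}$ for all $\alpha$. Put $I=S/\langle\sigma\rangle$, and let $\hat J\subseteq S$ be the preimage of $J\subseteq I$.

We use two standard conditions on the building:

- **(co)** in each rank 2 residue, the chambers opposite any given chamber form a connected set;
- **(sco)** in each spherical rank 3 residue, they form a simply 2-connected set.

**Theorem B.** *Assume (co). The natural map*
$$\operatorname*{colim}_{J\subseteq I,\ |J|\le2}\,(TL_{\hat J})^\theta\longrightarrow L^\theta$$
*is surjective.*

1. *If $(W,S)$ is 3-spherical and (sco) holds, it is an isomorphism.*
2. *If $(W,S)$ is not 3-spherical, it is not injective. If also $T$ and the root groups are finite, then $L^\theta$ is finitely generated but not finitely presented.*

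*If $L$ is simply connected, the same holds with $L_{\hat J}^\theta$ in place of $(TL_{\hat J})^\theta$.*

The next theorem extends the collapse and embedding criteria of [BH1] to all graphs and fields, and makes them explicit. Write $z_i=-1\in G_i$.

**Theorem C.** *Let $\Gamma$, the labels and $k$ be arbitrary.*

1. *The map $d$ is injective, and all groups of $\mathcal G$ embed in $\tilde G$.*
2. *Let $\operatorname{char}k\neq2$ and let $B$ be a set of non-edges. Form $\mathcal G_B$ by replacing $G_{ij}$ with $G_{ij}/\langle z_iz_j\rangle$ for $\{i,j\}\in B$. Then $\mathcal G_B$ has a non-trivial completion if and only if the two vertices of each pair in $B$ have the same neighbours. In that case it embeds in its universal completion if and only if every component of the graph $(I,B)$ is complete.*

**Corollary D.** *Let $q\ge5$. For every non-orientable amalgam over $\mathbb F_q$ with connected 3-spherical diagram in the classification of [BHS], the map $\tilde G\to L^\theta$ of [BH2] is an isomorphism.*

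### 1.4 Tools

We use standard facts on Coxeter groups, twin buildings and RGD systems from [AB]. We also use the following results.

**Curtis–Tits theorem [AM].** A group with a 2-spherical RGD system satisfying (co) is the colimit of its subgroups $TL_K$ with $|K|\le2$.

**Tits' lemma [Ti].** Let $G$ act chamber-transitively on a connected chamber system. The colimit of the stabilizers of the residues of rank at most 2 on a fixed chamber maps onto $G$. This map is an isomorphism if and only if the chamber system is simply 2-connected.

**The local conditions.** In simply-laced type, (co) always holds, and (sco) holds if all panels have at least 4 chambers ([Ti]; see [DMV, §9]). In 3-spherical type both hold if all panels have at least 6 chambers ([DMV], [HNV]; see [Bi, §2]).

**Deodhar [De].** A connected non-spherical subset of $S$ is conjugate to no other subset of $S$.

We filter the building by codistance, as in [DM] and [BH3]. For part 1 of Theorem B, the new step is to pass to rank 4 residues (Lemma 6 and Proposition 7). This avoids any analysis of twisted rank 3 geometries. For part 2, we detect loops in a two-dimensional complex (Proposition 8).

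Sections 2–6 use the setting of Theorem B, including (co).

## 2. Twisted involutions

Let $D(w)$ be the left descent set of $w\in W$. Call $w$ a *twisted involution* if $\sigma(w)=w^{-1}$. Its right descent set is then $\sigma D(w)$, and
$$\iota_w(x)=w\,\sigma(x)\,w^{-1}$$
defines an automorphism of $W$ with $\iota_w^2=1$.

**Lemma 1.** *Let $w$ be a twisted involution.*

(a) *We have $w=x\sigma(x)^{-1}$ for some $x$, so $\ell(w)$ is even. For every $s\in S$ we have $\iota_w(s)\ne s$ and $\ell(sw\sigma(s))=\ell(w)\pm2$.*

(b) *No non-empty connected $K\subseteq S$ with $|K|\le4$ is $\iota_w$-stable.*

*Proof.* (a) Suppose $y\ne1$ is $\sigma$-fixed and $s\in D(y)$. Then $\sigma s\in D(y)$, and $s\sigma(s)y$ is $\sigma$-fixed of length $\ell(y)-2$. So $\sigma$-fixed elements have even length.

If $w=x\sigma(x)^{-1}$ and $\iota_w(s)=s$, then the reflection $x^{-1}sx$ is $\sigma$-fixed, which is impossible. For any twisted involution $w$ we have $\ell(sw)=\ell(w\sigma(s))$. So if $\iota_w(s)\neq s$, the exchange condition gives $\ell(sw\sigma(s))=\ell(w)\pm2$.

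It remains to find $x$, by induction on $\ell(w)$. Let $s\in D(w)$. If $\iota_w(s)=s$, then $sw$ is a shorter twisted involution with $\iota_{sw}(s)=s$. This contradicts the induction hypothesis and the previous paragraph. So $sw\sigma(s)$ is a shorter twisted involution, and induction applies to it.

(b) Suppose $K$ is $\iota_w$-stable. If $K$ is non-spherical, Deodhar's theorem gives $\sigma K=K$, contrary to $(*)$.

So $x^{-1}W_Kx$ is finite and $\sigma$-stable. This group and $\sigma$ have a common fixed point in the Davis complex. They therefore stabilize a coset $yW_J$ with $J$ spherical. Take $y$ shortest in its coset; then $\sigma J=J$ and $\sigma y=y$. Replacing $x$ by $xy$, we may assume $x^{-1}W_Kx\le W_J$.

Since $K$ is connected, the reflections in $x^{-1}Kx$ lie in a single irreducible factor of $W_J$. This factor is $\sigma$-stable and its diagram is a tree. An involution of a tree fixes a vertex or inverts an edge, contrary to $(*)$. ∎

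## 3. Heights

Let $(\Delta_+,\Delta_-,\delta^*)$ be the twin building of $L$, with base chambers $c_\pm$, and write $\Delta=\Delta_+$. The involution $\theta$ swaps the two halves, swaps $c_+$ and $c_-$, and acts on distances and codistances by $\sigma$. For $c\in\Delta$ put
$$f(c)=\delta^*(c,\theta c),\qquad g(c)=\delta^*(c,e),$$
where $e\in\Delta_-$ is any fixed chamber. The values of $f$ are twisted involutions. Put $\Delta^\theta=f^{-1}(1)$; it contains $c_+$.

Let $\varphi$ denote either $f$ or $g$. The *height* of $c$ is $\ell(\varphi(c))$. For a residue $R$, let $R_\varphi$ be its set of chambers of least height. If $R$ is spherical, then $R_g$ is the set of chambers of $R$ opposite $\mathrm{proj}_R\,e$.

**Lemma 2.** *Let $R$ be a residue of type $K$.*

(a) *Each $s$-panel contains exactly one chamber $c$ with $s\in D(\varphi(c))$. On its other chambers $\varphi$ takes the shorter value $sg(c)$ if $\varphi=g$, and $sf(c)\sigma(s)$ if $\varphi=f$.*

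(b) *We have $R_\varphi=\{c\in R:D(\varphi(c))\cap K=\emptyset\}$, and $\varphi$ is constant on this set.*

*Write $w_R$ for the value of $f$ on $R_f$, and put $K_0=K_0(R)=K\cap\iota_{w_R}(K)$.*

(c) *The number $|K_0|$ is even. If $e\in\theta(R_f)$, then*
$$Y(R):=\{c\in R:f(c)\in W_{K_0}w_R\}=\{c\in R:g(c)\in W_{K_0}w_R\}.$$
*In particular, $R_f=R_g$ if $K_0=\emptyset$.*

(d) *If $|K|\le2$, then $R_\varphi$ is connected.*

*Proof.* (a) For $g$ this is standard. Let $w=f(c)$.

Suppose $s\in D(w)$, and let $c'\ne c$ be $s$-adjacent to $c$. Then $\delta^*(c',\theta c)=sw$. Since $\ell(sw\sigma(s))<\ell(sw)$, we get $f(c')=sw\sigma(s)$.

If $s\notin D(w)$, choose $c'$ in the panel with $\delta^*(c',\theta c)=sw$. Then $f(c')\in\{sw,sw\sigma(s)\}$, and parity forces $f(c')=sw\sigma(s)$. The first case now applies to $c'$.

(b) The values of $g$ on $R$ lie in one coset $W_Kw$. Those of $f$ lie in one double coset $W_KwW_{\sigma K}$. In both cases a value has no left descent in $K$ exactly when it is the unique shortest element of that set.

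(c) Put $w=w_R$. The involution $\iota_w$ acts on $K_0$ without fixed points, so $|K_0|$ is even. Kilmoyer's theorem on shortest double coset representatives gives
$$W_Kw\cap wW_{\sigma K}=W_{K_0}w .$$
For $c\in R$ we have $g(c)\in W_Kw$. A twisted involution in $wW_{\sigma K}$ also lies in $W_Kw$. So the two sets in (c) are defined by $f(c)\in wW_{\sigma K}$ and by $g(c)\in wW_{\sigma K}$. These conditions agree, because $\theta c$ and $e$ lie in one $\sigma K$-residue.

(d) Rank at most 1 is clear. In rank 2, (co) and (c) leave only the case $\varphi=f$ with $K_0=K=\{s,u\}$. By Lemma 1(b), $s$ and $u$ commute, so $R$ is a grid. By parity $f(R)\subseteq\{w_R,suw_R\}$. By (a), $R_f$ omits exactly one chamber from each row and each column. Panels have at least three chambers, so $R_f$ is connected. ∎

For a connected set $Z$ of chambers, let $\pi_1(Z)$ be the group of based closed galleries in $Z$ modulo homotopies inside sets $Z\cap R$, where $R$ has rank at most 2. Every residue of a building is simply connected in this sense.

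Fix a residue $Q$ and a choice of $\varphi$. A non-empty set $Z\subseteq Q$ is *closed in $Q$* if, with each chamber $c$, it contains all neighbours of $c$ in $Q$ of no greater height. The subsets $Z_{<n}$ and $Z_{\le n}$ defined by height are then closed, when non-empty. A non-empty intersection of $Z$ with a subresidue is closed in that subresidue.

We define a map that pushes chambers down. Order $S$, and let $n$ exceed the least height in $Q$. For $c\in Q$ of height $n$, let $s(c)$ be the first element of $D(\varphi(c))$ in the type of $Q$. Choose a chamber $\rho(c)\ne c$ in the $s(c)$-panel of $c$; it has smaller height. For $c$ of height less than $n$, put $\rho(c)=c$.

Adjacent chambers of equal height have the same value of $\varphi$, and hence the same $s(c)$. Therefore:

> (†) If $c,c'\in Q_{\le n}$ are adjacent, then $\rho c,\,c,\,c',\,\rho c'$ lie in a subresidue of rank at most 2.

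**Lemma 3.** *If $Z$ is closed in $Q$, then $Q_\varphi\subseteq Z$, both sets are connected, and $\pi_1(Q_\varphi)\to\pi_1(Z)$ is onto.*

*Proof.* Every chamber of $Z$ is joined to $Q_\varphi$ by a descending gallery in $Z$. So if $Q_\varphi$ is connected, it lies in $Z$ and $Z$ is connected. In rank at most 2 the lemma thus follows from Lemma 2(d).

In general, take a gallery in $Z$ with ends in $Q_\varphi$ whose greatest height $n$ is not the least height. For each step $(c,c')$, let $R$ be the residue given by (†). By the rank 2 case we can join $\rho c$ to $\rho c'$ in $Z_{<n}\cap R$. This gives a homotopic gallery in $Z_{<n}$. Repeating, we push the gallery into $Q_\varphi$. This proves surjectivity, and the case $Z=Q$ shows that $Q_\varphi$ is connected. ∎

A *cocycle* on $Z$ assigns an element $\kappa(c,c')$ of some group to each ordered pair of adjacent or equal chambers of $Z$. We require the product along each closed gallery inside a residue of rank at most 2 to be $1$. The cocycle is *trivial on* $Z'\subseteq Z$ if the product along every closed gallery in $Z'$ is $1$. A connected set is simply connected if and only if all its cocycles are trivial.

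**Lemma 4.** *Let $Z$ be closed in $Q$, and let $n$ exceed the least height in $Q$. Let $\kappa$ be a cocycle on $Z_{<n}$. Suppose it is trivial on $R_\varphi$ for every rank 3 residue $R\subseteq Q$ meeting $Z_{<n}$. Then $\kappa$ extends to a cocycle on $Z_{\le n}$.*

*Proof.* By Lemma 3, each non-empty set $Z_{<n}\cap R$ with $R\subseteq Q$ of rank at most 3 is connected, and $\kappa$ is trivial on it. For $x,y$ in such a set, define $\kappa(x,y)$ as the product along a gallery from $x$ to $y$ in it. This does not depend on $R$, since a non-empty intersection of residues is a residue.

For adjacent $c,c'\in Z_{\le n}$ put $\kappa'(c,c')=\kappa(\rho c,\rho c')$. This extends $\kappa$. To check the cocycle condition, let $R\subseteq Q$ have rank at most 2 and meet $Z_{\le n}$.

If $R$ misses $Z_{<n}$, then $R\cap Z_{\le n}=R_\varphi$, and $s(c)$ is constant on this set. So $\rho$ maps it into a single residue of rank at most 3, and $\kappa'$ is trivial on it.

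Otherwise fix $z\in R\cap Z_{<n}$. For adjacent $c,c'\in R\cap Z_{\le n}$, the chambers $z,\rho c,\rho c'$ lie in one residue of rank at most 3. Hence
$$\kappa'(c,c')=\kappa(z,\rho c)^{-1}\kappa(z,\rho c'),$$
and products along closed galleries telescope. ∎

## 4. The 3-spherical case

In this section $(W,S)$ is 3-spherical and (sco) holds. The first lemma is essentially the theorem of [DM].

**Lemma 5.** *Every $g$-closed subset of a residue $Q$ is simply connected.*

*Proof.* By (sco), $R_g$ is simply connected for every residue $R$ of rank 3. So Lemma 4 extends any cocycle on $Q_g$, one height at a time, to $Q$. There it is trivial. Thus $Q_g$ is simply connected, and Lemma 3 finishes the proof. ∎

**Lemma 6.** *Let $Q$ be a residue with $|K_0(Q)|\le2$. Let $\kappa$ be a cocycle on $Q_f$ that is trivial on $R_f$ for every rank 3 residue $R\subseteq Q$ meeting $Q_f$. Then $\kappa$ is trivial.*

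*Proof.* Let $K$ be the type of $Q$, put $w=w_Q$, and choose $e\in\theta(Q_f)$.

For $x\in W_{K_0}$ we have $D(xw)\cap K=D(x)\subseteq K_0$. The set $W_{K_0}w=wW_{\sigma K_0}$ is stable under $v\mapsto tv$ and $v\mapsto tv\sigma(t)$ for $t\in K_0$. By Lemma 2(a) and (c), $Y(Q)$ is therefore closed in $Q$ for both $f$ and $g$.

If $K_0=\emptyset$, then $Y(Q)=Q_f$. If $K_0=\{s,u\}$, then $s$ and $u$ commute, and by parity $f$ takes only the values $w$ and $suw$ on $Y(Q)$. One application of Lemma 4 for $f$ then extends $\kappa$ to $Y(Q)$. In both cases $Y(Q)$ is simply connected by Lemma 5. ∎

**Proposition 7.** *Let $\kappa$ be a cocycle on $\Delta^\theta$. Suppose it is trivial on $\Delta^\theta\cap R$ for all residues $R$ of type $\hat J$ with $|J|\le2$. Then $\kappa$ is trivial.*

*Proof.* Heights refer to $f$. It suffices to extend $\kappa$ to $\Delta$. Suppose it has been extended to $\Delta_{<n}$. By Lemma 4 we need only show that it is trivial on $R_f$ for each rank 3 residue $R$ meeting $\Delta_{<n}$. We use induction on $\ell(w_R)$. Let $K$ be the type of $R$.

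Suppose $w_R=1$. If $K_0(R)=\emptyset$, use Lemma 2(c) and (sco). Otherwise $K=\{s,\sigma s,t\}$, and the hypothesis applies.

Suppose $w_R\ne1$. Choose $r\in D(w_R)$; then $r\notin K$. Let $Q\supset R$ be the residue of type $K'=K\cup\{r\}$. Then $\ell(w_Q)<\ell(w_R)$.

We claim that $K_0(Q)\neq K'$. Otherwise $w_R=vw_Q$ with $v\in W_{K'}$, and
$$D(v)=D(w_R)\cap K'=\{r\}.$$
Hence $1\ne v\in W_C$, where $C$ is the component of $K'$ containing $r$. Since $w_R$ is a twisted involution, $\iota_{w_Q}(v)=v^{-1}$. As $\iota_{w_Q}$ permutes the components of $K'$, it stabilizes $C$. This contradicts Lemma 1(b).

By parity, $|K_0(Q)|\le2$. Every rank 3 subresidue meeting $Q_f$ has least height $\ell(w_Q)$, so the induction hypothesis applies to it. By Lemma 6, $\kappa$ is trivial on $Q_f$. By Lemma 3 it is trivial on $Q\cap\Delta_{<n}$, which contains $R_f$. ∎

## 5. The obstruction

**Proposition 8.** *Suppose $(W,S)$ is not 3-spherical, and let heights refer to $f$. For arbitrarily large $n$ there is a non-trivial homomorphism from $\pi_1(\Delta_{<n})$ to an abelian group that kills all closed galleries lying in spherical residues.*

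*Proof.* Let $\{s,a,b\}\subseteq S$ be non-spherical, named so that $m(a,b)\ge3$. Put $F=S\setminus\{s,a,b\}$.

*Step 1: there are arbitrarily long twisted involutions $w$ with $D(w)=\{s\}$.*

The diagram is connected, and by $(*)$ it is not a tree. So it has arbitrarily long non-backtracking walks $s=t_1,\dots,t_m=\sigma s$: take a shortest path to a cycle, go round it many times, and leave by a shortest path.

No braid move or cancellation applies to the word $t_1\cdots t_m$. By Tits' solution of the word problem, it is the unique reduced word of an element $v$. So $s$ is the only left descent of $v$, and $\sigma s$ is its only right descent.

Start with $u=1$. For $i=m,\dots,1$, replace $u$ by $t_iu\sigma(t_i)$ unless $t_i\in D(u)$. By the lifting property of the Bruhat order, $u\ge t_i\cdots t_m$ after step $i$. We end with a twisted involution $u\ge v$.

Let $w$ be the shortest element of $W_{S\setminus\{s\}}\,u\,W_{S\setminus\{\sigma s\}}$. This double coset is stable under $x\mapsto\sigma(x)^{-1}$, so $w$ is a twisted involution. The lifting property again gives $w\ge v$. Thus $\ell(w)\ge m$ and $D(w)=\{s\}$.

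*Step 2: a cycle of chambers of height $n=\ell(w)$.*

By Lemmas 1(a) and 2(a), every twisted involution is a value of $f$. Let $R$ be the $\{a,b\}$-residue of a chamber with value $w$. Then $w_R=w$, and $K_0(R)=\emptyset$ by Lemma 1(b). So $R_f$ is the set of chambers opposite some chamber of the Moufang polygon $R$. Regard $R_f$ as a graph whose edges are its chambers.

This graph contains a cycle. Otherwise it is a tree, by (co). The unipotent group of the polygon acts sharply transitively on its edges, and is then the free product of its two simple root groups. But a simple root group commutes with the next root group, whereas the centralizer of a non-trivial free factor lies in that factor.

Let $c_1,\dots,c_l$ be the distinct chambers of such a cycle.

*Step 3: a 2-complex with no 2-cycles.*

Let $X$ be the simplicial complex whose triangles, edges and vertices are the residues of $\Delta$ of types $F$, $F\cup\{x\}$ and $S\setminus\{x\}$ respectively, for $x\in\{s,a,b\}$. We use coefficients in $\mathbb F_2$.

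Take a non-zero 2-chain, and choose a triangle in its support farthest from $c_+$. Let $c$ be the chamber of this triangle nearest to $c_+$. The right descent set of $\delta(c_+,c)$ misses $F$. Being spherical, it also misses some $x\in\{s,a,b\}$. So $c$ is the unique chamber nearest to $c_+$ in its $(F\cup\{x\})$-residue. All other triangles on this edge are strictly farther from $c_+$, so the edge occurs in the boundary of the chain. Thus $X$ has no non-zero 2-cycle.

*Step 4: the homomorphism.*

Let $X'\subseteq X$ be the subcomplex of residues that meet $\Delta_{<n}$. Let $\Sigma$ be the sum of the triangles containing $c_1,\dots,c_l$. These triangles are distinct, since an $F$-residue meets $R$ in at most one chamber. None of them lies in $X'$, since $D(w)\cap F=\emptyset$.

In $\partial\Sigma$, the edges of types $F\cup\{a\}$ and $F\cup\{b\}$ cancel in pairs. The edges of type $F\cup\{s\}$ lie in $X'$, since $s\in D(w)$. So $\partial\Sigma$ is a cycle in $X'$, and by Step 3 it is not a boundary there. Hence $H_1(X';\mathbb F_2)\ne0$.

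A gallery in $\Delta_{<n}$ gives a path in $X'$ that runs between barycentres of triangles across their common edges. A closed gallery in a spherical residue gives a loop in the star of a vertex, because its type omits one of $s,a,b$. We obtain a homomorphism
$$\pi_1(\Delta_{<n})\to H_1(X';\mathbb F_2)$$
that kills all such galleries.

This homomorphism is onto. Given an edge loop in $X'$, choose a chamber of $\Delta_{<n}$ in each edge. By Lemma 3, consecutive chambers can be joined in $\Delta_{<n}$ within the residue that is their common vertex. Stars are contractible, so the resulting loop is homotopic to the given one. ∎

## 6. Proof of Theorem B

Put $G=L^\theta$. It preserves $f$.

**Transitivity.** Let $u\in U_{-\alpha_s}$. The element $\theta(u)\in U_{\alpha_{\sigma s}}$ commutes with $u$ and fixes $c_+$. So $u\theta(u)$ lies in $G$ and sends $c_+$ to $uc_+$. These chambers are all but one of the chambers in the $s$-panel of $c_+$. By Lemma 2(a) they are exactly those in $\Delta^\theta$. Since $\Delta^\theta$ is connected by Lemma 3, $G$ is transitive on it.

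**The colimit.** Make $\Delta^\theta$ a chamber system over $I$: two chambers are $i$-adjacent if they lie in one residue of $\Delta$ whose type is the orbit $i$. By Lemma 3, its $J$-residues are the non-empty intersections of $\Delta^\theta$ with $\hat J$-residues.

Each $i$-step can be replaced by an ordinary gallery in the same $i$-residue. So the 2-homotopy group of this chamber system is $\pi_1(\Delta^\theta)$ modulo the closed galleries in $\hat J$-residues with $|J|\le2$.

For $|J|\le2$, the stabilizer of the $J$-residue of $c_+$ is
$$G\cap P^+_{\hat J}=(P^+_{\hat J}\cap P^-_{\hat J})^\theta=(TL_{\hat J})^\theta,$$
where $P^\pm_{\hat J}$ are the standard parabolic subgroups.

Tits' lemma now gives surjectivity. With Proposition 7 it gives part 1. Since $\pi_1(\Delta^\theta)\to\pi_1(\Delta_{<n})$ is onto, Proposition 8 gives the non-injectivity in part 2.

**Finiteness.** Suppose $T$ and the root groups are finite. Then $G$ acts vertex-transitively, with finite stabilizers, on the connected locally finite chamber graph of $\Delta^\theta$. So $G$ is finitely generated.

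If $G$ is finitely presented, the fundamental group of this graph is normally generated by loops of bounded length. These loops form finitely many $G$-orbits, and each contracts in $\Delta$. So they all contract in $\Delta_{<n}$ for large $n$. By Lemma 3, $\pi_1(\Delta_{<n})=1$ for all large $n$. By Proposition 8, $(W,S)$ is then 3-spherical.

**Removing the torus.** We use the following lemma.

**Lemma 9.** *Let $A_i\le G_i$, for $i$ in a finite set, be subgroups of some group. Let $A_J$ and $G_J$ be the subgroups generated by those with index in $J$. Suppose the $A_i$ generate their direct product $A$, that $A$ normalizes each $G_i$, and that $A\cap G_J=A_J$ for $|J|\le2$. Then*
$$\operatorname*{colim}_{|J|\le2}G_J\;\cong\;\operatorname*{colim}_{|J|\le2}AG_J .$$

*Proof.* In the first colimit the $A_i$ commute pairwise and normalize each $G_j$, because these relations hold in the groups $G_{ij}$. So they generate a group $\tilde A$ that maps isomorphically to $A$ and normalizes each $G_J$. The map $\tilde AG_J\to AG_J$ is bijective because $A\cap G_J=A_J$. The inverses of these maps are compatible, and they define the inverse of the natural map of colimits. ∎

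Let $L$ be simply connected. Each $L_K$ has an RGD system with torus $T_K=\prod_{s\in K}T_s$. The torus of an RGD system is the common normalizer of its root groups. Hence $T\cap L_K=T_K$ and $Z(L_K)\le T_K$.

For $|J|\le2$, condition $(*)$ lets us write $\hat J=K\sqcup\sigma K$ with $K$ and $\sigma K$ commuting. Then $L_K$ and $L_{\sigma K}$ commute, and their intersection lies in $T_K\cap T_{\sigma K}=1$. So $TL_{\hat J}=(L_K\times L_{\sigma K})\rtimes T_{S\setminus\hat J}$, and
$$L_{\hat J}^\theta=\{x\theta(x):x\in L_K\}\cong L_K,\qquad (TL_{\hat J})^\theta=T^\theta L_{\hat J}^\theta .\tag{1}$$
Lemma 9, with $A_i=(T_s\times T_{\sigma s})^\theta$ for $i=\{s,\sigma s\}$, completes the proof of Theorem B. ∎

## 7. Curtis–Tits amalgams

We return to the setting of §1.1. We first unfold the amalgam over a tree, an idea due to Tits and Mühlherr (see [Mü]).

Let $p:\tilde\Gamma\to\Gamma$ be the universal cover, with deck group $\Pi$. Pull back the vertex and edge groups, calling them $H_v$ and $H_{vv'}$, and use direct products for non-edges. Let $H$ be the colimit. The group $\Pi$ acts on $H$.

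On a tree the labels can be removed one edge at a time by changing coordinates. By the Curtis–Tits theorem and Lemma 9, $H$ is therefore the direct limit of the simply connected split Kac–Moody groups of the finite subtrees. In particular its edge groups embed in it.

Let $J$ be a vertex or edge of $\Gamma$, and let $x\in G_J$. The lifts of $J$ are pairwise disjoint and non-adjacent, so the copies of $x$ in $H$ commute. Each element of $H$ commutes with all but finitely many of them. The product of the corresponding inner automorphisms is therefore a well-defined automorphism of $H$. These automorphisms respect the amalgam and define
$$\psi:\tilde G\to\mathrm{Aut}(H).$$
The image of $\psi$ commutes with $\Pi$.

Let $\Gamma^+$ be $\Gamma$ with a pendant vertex $i'$ attached to each $i$, the new edges having trivial labels. The same construction for $\Gamma^+$ gives a map $\psi^+:\tilde G\to\mathrm{Aut}(H^+)$.

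### Proof of Theorem C

(1) Let $\{v,v'\}$ be a lift of $\{i,i'\}$. Under $\psi^+$, each $G_j$ with $j\in I\setminus\{i\}$ fixes $H_{v'}$ pointwise. An element of $G_i$ acts on $H_{v'}$ by conjugation inside $H_{vv'}=\mathrm{SL}_3(k)$. No non-trivial element of $H_v$ centralizes $H_{v'}$.

Hence a product of pairwise commuting elements $x_i\in G_i$ lies in $\ker\psi^+$ only if every $x_i=1$. So $\psi^+d$ is injective, and $\psi^+$ is faithful on each $G_i$ and each $G_i\times G_j$. Its kernel on an edge group is a proper normal subgroup of $\mathrm{SL}_3(k)$. This kernel is central, hence diagonal, hence trivial.

(2) The colimit of $\mathcal G_B$ is the quotient of $\tilde G$ by the normal closure of the $z_iz_j$ with $\{i,j\}\in B$. The element $z_i$ acts on $G_l$ as conjugation by $\mathrm{diag}(-1,1)$ if $l\sim i$, and trivially otherwise.

Suppose $\{i,j\}\in B$ and $l$ is adjacent to $i$ but not to $j$. In the quotient, $z_i=z_j$ centralizes $G_l$. So a non-central element of $G_{il}$ dies, and with it all of $G_{il}$. Once a vertex group dies, so does every edge group containing it. By connectedness the quotient is trivial.

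Otherwise all the $z_iz_j$ are central. By (1), they generate a copy of the group of sign vectors having an even number of entries $-1$ on each component of $(I,B)$. This group meets a group of $\mathcal G$ only in central, hence diagonal, elements. So the intersection is trivial except for $G_{ij}$ with $i,j$ in one component. There $\{i,j\}$ is a non-edge and the intersection is $\langle z_iz_j\rangle$. Both assertions follow. ∎

### The ambient group

**Proposition 10.** *If all labels of an amalgam lie in $\mathrm{Aut}(k)$, its colimit has a simply connected RGD system. The groups $U_{\pm\alpha_s}$ are the upper and lower unitriangular subgroups of the vertex groups, and the torus is the image of $d$.*

*Proof.* We first construct an RGD system in $\psi(\tilde G)$. Let $\Phi$ and $\tilde\Phi$ be the real roots of $\Gamma$ and $\tilde\Gamma$, normalized by $(\alpha,\alpha)=2$. Extend $p$ linearly to the root lattices.

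From the finite subtrees, $H$ inherits root groups $H_\gamma$ for $\gamma\in\tilde\Phi$. They satisfy $[H_\gamma,H_\eta]=1$ when $(\gamma,\eta)\ge0$, and $H_{-\alpha_v}\not\le H_+:=\langle H_\gamma:\gamma>0\rangle$. Since no label involves $\tau$, the groups $H_{\pm\alpha_v}$ are the upper and lower unitriangular groups. So $\Pi$ permutes root groups as it permutes roots.

For an antidiagonal $n_s\in G_s$, the automorphism $\psi(n_s)$ permutes the $H_\gamma$ according to
$$\tilde s:\gamma\mapsto\gamma-\sum_{p(v)=s}(\gamma,\alpha_v)\alpha_v .$$
This isometry commutes with $\Pi$ and satisfies $p\tilde s=sp$.

The roots above $\alpha_s$ are the $\alpha_v$ with $p(v)=s$. Hence the roots above any $\alpha\in\Phi$ form a free $\Pi$-orbit of pairwise orthogonal roots. For $\gamma$ in this orbit put
$$U_\alpha=\Big\{\prod_{\lambda\in\Pi}\mathrm{Inn}(\lambda x):x\in H_\gamma\Big\}.$$
The groups $U_{\pm\alpha_s}$ are the images of the unitriangular groups. The image of $\psi d$ normalizes each $U_\alpha$, and $\psi(n_s)$ conjugates $U_\alpha$ to $U_{s\alpha}$.

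The groups $U_\alpha$ with $\alpha>0$ preserve $H_+$, but $\psi(n_s)$ does not. Hence $U_{-\alpha_s}\not\le\langle U_\alpha:\alpha>0\rangle$. Only the commutator axiom remains.

Let $\alpha\ne\beta$ be a prenilpotent pair, so $(\alpha,\beta)\ge-1$. If $(\alpha,\beta)=-1$, the pair is conjugate under the Weyl group into a standard $A_2$ subsystem. The required relation then holds in $\mathrm{SL}_3(k)$.

For the case $(\alpha,\beta)\ge0$, we first show that $(p\xi,p\xi)\le2$ for all $\xi\in\tilde\Phi$. Otherwise take a positive counterexample $\xi$ with least coefficient sum, and choose $s$ with $(p\xi,\alpha_s)>0$. Then $\tilde s\xi$ is a counterexample with smaller coefficient sum, so it is negative. Thus $\xi$ is supported on the independent set $p^{-1}(s)$. It is therefore simple, a contradiction.

Now let $\gamma,\eta$ lie above $\alpha,\beta$, and suppose $(\gamma,\eta)=-m<0$. The root $\xi=\eta+m\gamma$ would have $(p\xi,p\xi)\ge2+2m^2$, which is impossible. So $H_\gamma$ and $H_\eta$ always commute, and $[U_\alpha,U_\beta]=1$.

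Apply this construction to $\Gamma^+$. The subgroup $\psi^+(\tilde G)$ inherits an RGD system of type $\Gamma$, with torus the image of $\psi^+d$. By the proof of Theorem C(1), this torus is the direct product of the diagonal groups, and the standard subgroups of rank at most 2 are the groups of the amalgam. By the Curtis–Tits theorem and Lemma 9, $\tilde G\to\psi^+(\tilde G)$ is an isomorphism. ∎

### Proof of Theorem A

In $\mathcal L$, change coordinates by $\tau$ in each vertex group at $(i,-)$. Do the same in each edge group whose upper left block is such a vertex group. All labels then lie in $\mathrm{Aut}(k)$, so Proposition 10 applies to $L$.

In the new coordinates $\theta$ maps the vertex group at $s$ to that at $\sigma s$ by $\tau$. Hence $\theta(U_\alpha)=U_{-\sigma\alpha}$, first for simple roots and then, by conjugation, for all roots. Condition $(*)$ holds because $\Gamma$ is a simple graph.

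By equation (1) and Theorem C(1), the amalgam of the groups $L_{\hat J}^\theta$ is $\mathcal G$. The diagram $\Lambda$ is 3-spherical exactly when it has no triangle, that is, when $\Gamma$ has no orientable triangle. Panels have $|k|+1$ chambers. So Theorem B gives everything except the statements on the centre.

Let $z\in Z(L^\theta)$ and put $v=\delta(c_+,zc_+)$. For $i\in I$, let $K=\{s,\sigma s\}$ be its fibre and let $R$ be the $K$-residue of $c_+$. The group $\pi(G_i)$ stabilizes $R$ and $zR$, and hence the subresidue $\mathrm{proj}_R(zR)$. It is transitive on the rows and on the columns of the grid $R$, so $\mathrm{proj}_R(zR)=R$. Thus the shortest element of $W_KvW_K$ normalizes $K$. Since $W_K$ is abelian, $v$ normalizes $K$ too.

It follows that $v$ sends each simple root to a simple root or its negative. The signs agree at adjacent vertices, because $v$ preserves the bilinear form. As $\Lambda$ is connected and $W$ is infinite, all signs are positive and $v=1$. So $z\in T^\theta=\pi(\operatorname{im}d)$.

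The element $d(a)$ is central exactly when $\mathcal K(a)=1$, and $d$ is injective. Finally, $z\in T$ normalizes $L_{\{s\}}$ and $L_{\{\sigma s\}}$, and it centralizes a diagonal subgroup of their direct product. So it centralizes both. Hence $Z(L^\theta)=L^\theta\cap Z(L)$, which gives the statement on the kernel. ∎

### Proof of Corollary D

The vertex groups of these amalgams are $\mathrm{SL}_2(q^e)$, and the rank 2 groups are universal groups of Lie type. By [BH2, §§3–4], the colimit of an orientable amalgam of this kind has an RGD system whose standard subgroups of ranks 1 and 2 are the images of the groups of the amalgam. For the double cover, the deck involution induces an involution $\theta$ as in Theorem B.

To each vertex of the double cover with group $\mathrm{SL}_2(q^e)$, attach a pendant edge of type $A_2(q^e)$. The enlarged amalgam is orientable and 3-spherical, so its root groups embed in its colimit. A product $\prod_s t_s$ of diagonal elements acts on the pendant root group at $s$ through $t_s$ alone, and this action of $t_s$ is faithful. Hence the direct product of the diagonal groups embeds in $L$, and $L$ is simply connected.

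The kernel of the map from a rank 2 group to $L$ is central. It therefore lies in the product of two diagonal groups, and so is trivial. Panels have at least 6 chambers, so Theorem B(1) and equation (1) apply. ∎

**Remark 11.** The extra hypothesis of [BH1] fails in basic cases. Let $\Gamma$ be an $n$-cycle with $n$ even, with one label $\tau$ and the others trivial. Let $k=\mathbb F_q$ with $q$ odd, and write $\mu_m$ for the $m$-th roots of unity in $k$.

Index $\Lambda$ by $\mathbb Z/2n$. On $T$ we have $\theta(a)_i=a_{i+n}^{-1}$, and
$$Z=Z(L)=\{(c\zeta^i)_i:c\in k^*,\ \zeta\in\mu_{2n}\}.$$
Put $\nu(t)=t^{-1}\theta(t)$. Then $|Z\cap\nu(T)|=(q-1)|\mu_n|$. Since $|Z^\theta|=4$, the group $\nu(Z)$ has the smaller order $(q-1)|\mu_{2n}|/4$. So some $\theta$-fixed coset $tZ$ contains no $\theta$-fixed element, and $\tilde G\to\bar L^\theta$ is not onto. Theorem A(1) applies to all these examples.
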